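\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{corollary}[dummy]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}
\newtheorem{remark}[dummy]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\RGa}{\mathbf{R}\Gamma}

\numberwithin{equation}{section}

\begin{document}

\title{Morse filtrations and fibers of toric vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Treumann says that a complex of equivariant vector bundles on a toric variety is a vector bundle exactly when its image under the coherent-constructible correspondence is convex. We derive both implications from one identity: the associated graded of a linear Morse filtration is the fiber of the complex at a point of the corresponding torus orbit. The argument applies to every fan, and it determines the base rings over which the theorem holds.
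\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a toric variety of dimension $n$, with torus $T$ and fan $\Sigma \subset N_\bR$. Morelli \cite{Mo} described the equivariant $K$-theory of $X$ by constructible functions on the dual space $M_\bR$. The coherent-constructible correspondence of Fang, Liu, Treumann and Zaslow \cite{fltz} refines this description: it attaches a complex of sheaves $\kappa(\cE^\bullet)$ on $M_\bR$ to each bounded complex $\cE^\bullet$ of equivariant vector bundles. The main theorem of \cite{T} recognizes the sheaves that come from a single vector bundle by their cohomology on half-spaces. Here we give a short proof of that theorem, starting from the definition of $\kappa$.

\subsection{Convex sheaves and fibers}

We call a complex \emph{concentrated in degree zero} if its cohomology vanishes in all other degrees.

\begin{definition}[{\cite[\S 1.1]{T}}]
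\label{def:convex}
A complex of sheaves $F^\bullet$ on $M_\bR$ is \emph{convex} if, for all $f \in N_\bR$ and $t \in \bR$, we have $H^i_c(\{f<t\};F^\bullet) = 0$ for $i \neq 0$, and
$$H^0_c(\{f<t\};F^\bullet) \to H^0_c(M_\bR;F^\bullet)$$
is injective. The case $f = 0$ includes the vanishing condition for $M_\bR$ itself.
\end{definition}

The orbit of a cone $\tau \in \Sigma$ has a distinguished point $x_\tau$. Treumann's theorem is the equivalence of (1) and (3) below, and we prove it by passing through (2).

\begin{theorem}
\label{thm:main}
Let $X$ be any toric variety over a commutative noetherian ring $\bk$. Consider the following conditions on a bounded complex $\cE^\bullet$ of equivariant vector bundles on $X$:
\begin{enumerate}
\item $\kappa(\cE^\bullet)$ is convex.
\item For every $\tau \in \Sigma$, the fiber $\cE^\bullet\vert_{x_\tau}$ is concentrated in degree zero.
\item $\cE^\bullet$ is quasi-isomorphic to an equivariant vector bundle placed in degree zero.
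\end{enumerate}
Then $(1) \Leftrightarrow (2) \Leftarrow (3)$. If $\bk$ is a field, all three are equivalent.
\end{theorem}

The conventions of \cite{T} allow any noetherian $\bk$, but in that generality $(1) \Rightarrow (3)$ is false: over $\bZ$, the complex $\cO_X \xrightarrow{2} \cO_X$ in degrees $-1,0$ satisfies (2) and not (3). The same proof gives the implication over every ring where it is true, and a replacement over the others.

\begin{corollary}
\label{cor:rings}
The implication $(1) \Rightarrow (3)$ holds for all $\cE^\bullet$ if and only if every nonzerodivisor of $\bk$ is a unit. Over any $\bk$, condition $(3)$ holds if and only if $\kappa(\cE^\bullet) \otimes^{\mathbf{L}}_\bk K$ is convex for every residue field $K$ of $\bk$.
\end{corollary}

\begin{example}
Let $\cE^\bullet = (\cO \to \cO^2)$ be the Koszul resolution of the ideal of the origin in $\bA^2$. Then $\kappa(\cE^\bullet)$ is the constant sheaf, placed in degree $-2$, on the union of the open quadrants with corners $(1,0)$ and $(0,1)$. For $f(u,v) = u+v$, the half-plane $\{f<2\}$ meets this union in two disjoint triangles, which merge as the level rises past $2$. So injectivity fails, with a kernel of rank one. The proof below identifies this kernel with $H^{-1}$ of the fiber of $\cE^\bullet$ at the origin.
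\end{example}

\subsection{Klyachko filtrations and microlocal stalks}

Two further theorems of \cite[\S\S 1.1, 1.3]{T} come out of the same computation. Let $\cE$ be an equivariant vector bundle with fiber $E$ at the identity $x_0 \in T$, and let $\alpha$ be the primitive generator of a ray $\rho \in \Sigma$. For $\ell \in \bZ$, Klyachko's subspace $E^\alpha_{\leq \ell}$ is the image of the evaluation map $\Gamma(U_\rho,\cE)_m \to E$, where $m$ is any character with $\alpha(m) = \ell$. See \cite{K} or \cite[\S 2.1]{P1}, whose signs are opposite to ours.

\begin{corollary}
\label{cor:klyachko}
There is a natural isomorphism $H^0_c(M_\bR;\kappa(\cE)) \cong E$. For $\ell < t \leq \ell+1$ it carries $H^0_c(\{\alpha<t\};\kappa(\cE))$ onto $E^\alpha_{\leq \ell}$.
\end{corollary}

For $x \in M_\bR$ and $f \in N_\bR$, write $\mu_{x,-f}(F^\bullet) = (\RGa_{\{f \leq f(x)\}} F^\bullet)_x$ for the Morse group, or microlocal stalk, of \cite[\S 5.2]{T}.

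\begin{corollary}
\label{cor:micro}
Let $X$ be proper over a field. Then $(3)$ holds if and only if $\mu_{x,-f}(\kappa(\cE^\bullet))$ is concentrated in degree zero for every lattice point $x$ and every $f$ interior to an $n$-dimensional cone of $\Sigma$.
\end{corollary}

\subsection{Relation to earlier work}

Our references to \cite{T} are to the arXiv version, which has the only earlier treatment of the theorem that we know. In \cite[\S 4.3]{T}, the implication $(3) \Rightarrow (1)$ is proved by comparing the Morse filtration of a bundle with that of its restriction to an affine chart. No argument for the converse is written there. Local freeness is deduced in \cite[\S 5.5]{T}, for proper $X$ and from the microlocal hypothesis of Corollary \ref{cor:micro}. That deduction uses a computation of the microlocal stalks, a toric resolution of singularities, the invariance of $\kappa$ under such a resolution, and Koszul duality. Our proof of Theorem \ref{thm:main} needs none of these, nor the comparison with a chart, and it treats the two implications together.

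We keep from \cite[\S 4.2]{T} the observation that Morse filtrations can be computed term by term, and reprove it as Lemma \ref{lem:morse}. The step we add is Lemma \ref{lem:fiber}. Its model is the Rees construction, which identifies an associated graded with the fiber at $0 \in \bA^1$ and which underlies Klyachko's classification (see \cite[\S 4.1]{T}). For vector bundles, filtrations attached to arbitrary points of the fan appear in Payne's work \cite{P2}. Lemma \ref{lem:free} is standard.

\subsection{Notation and conventions}

Let $M$ be the character lattice of $T$, and write $z^m$ for the monomial of degree $m \in M$. We regard elements of $N_\bR$ as linear functions on $M_\bR$, and we fix an orientation of $M_\bR$. Each $\sigma \in \Sigma$ gives a chart $U_\sigma = \Spec \bk[\sigma^\vee \cap M]$, whose inclusion $j_\sigma$ into $X$ is an affine morphism. The $\bk$-point $x_\tau$ of $U_\tau$ is defined by $z^m = 1$ for $m \in \tau^\perp$ and $z^m = 0$ for the other $m \in \tau^\vee$. It lies in $U_\sigma$ if $\tau \subset \sigma$, and is disjoint from $U_\sigma$ otherwise. Over a field, $U_\tau$ is the smallest $T$-stable open set containing $x_\tau$. See \cite{Fu} for these facts.

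In \cite{T} the vanishing condition of Definition \ref{def:convex} is printed without the subscript $c$, but the example and the proof given there use compact supports. With ordinary cohomology the theorem would fail already for the trivial bundle on $X = T$.

\section{Review of the functor $\kappa$}

This section only recalls the definition of $\kappa$, in a form convenient for computing.

For $\sigma \in \Sigma$ and $\chi \in M$, the translated cone $P = \chi + \sigma^\vee$ determines two sheaves:
\begin{itemize}
\item $\Theta(P)$, on $M_\bR$, is the constant sheaf $\bk$ on the interior $P^\circ$, extended by zero.
\item $\Theta'(P)$, on $X$, is the pushforward along $j_\sigma$ of the free graded module $\bk[P \cap M]$ with generator $z^\chi$.
\end{itemize}
An inclusion $P \subset Q$ induces inclusions $\Theta(P) \subset \Theta(Q)$ and $\Theta'(P) \subset \Theta'(Q)$.

\begin{definition}
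A \emph{labeled complex} is a complex $C = \bigoplus_a W_a$ with finitely many summands, each a finitely generated projective $\bk$-module in a single degree, together with labels $P_a = \chi_a + \sigma_a^\vee$. We require the component $d_{ba}:W_a \to W_b$ of the differential to vanish unless $P_a \subset P_b$.
\end{definition}

Replacing $W_a$ by $W_a \otimes \Theta(P_a)$ or by $W_a \otimes \Theta'(P_a)$ gives complexes of sheaves $\Theta(C)$ and $\Theta'(C)$. By definition \cite[Theorem 3.4 and Corollary 3.5]{fltz},
$$\kappa(\cE^\bullet) = \Theta(C)[n] \quad \text{whenever $\cE^\bullet$ is quasi-isomorphic to $\Theta'(C)$.}$$

We use the complex $C$ chosen in \cite{fltz}. Let $\Delta$ be the simplex whose vertices are the maximal cones of $\Sigma$. For a face $I$ of $\Delta$, let $\gamma_I$ be the intersection of the cones in $I$. The \v Cech resolution of $\cE^\bullet$ is the total complex of $\bigoplus_I j_{\gamma_I *} j_{\gamma_I}^* \cE^\bullet$. Equivariant bundles split on affine charts, so its terms are sums of sheaves $W_a \otimes \Theta'(P_a)$, with $\sigma_a = \gamma_I$ over the face $I$. The differential has components only for $\sigma_b \subset \sigma_a$. Such a component is determined by its effect in degree $\chi_a$, and it vanishes unless $\chi_a \in P_b$. So the resolution is $\Theta'(C)$ for a labeled complex $C$, which we fix from now on.

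Restricting $\Theta'(C)$ to $x_0$ sets every monomial equal to $1$ and returns $C$. Since $x_0$ lies in every chart, we get
\begin{equation}
\label{eq:cech}
C = \cE^\bullet\vert_{x_0} \otimes C^\bullet(\Delta),
\end{equation}
where $C^\bullet(\Delta)$ denotes simplicial cochains.

\begin{remark}
The usual proof of the splitting \cite[\S 2.2]{P1} works over a ring. On the closed orbit $\Spec \bk[\sigma^\perp \cap M]$ of $U_\sigma$, a bundle is freely generated by finitely many of its graded pieces $W_a$, taken from distinct cosets of $\sigma^\perp \cap M$. These are projective over $\bk$, so they lift to homogeneous sections on $U_\sigma$. The resulting map of bundles is an isomorphism on a $T$-stable open set containing the closed orbit, hence on all of $U_\sigma$.
\end{remark}

\section{Morse filtrations and fibers}

In this section we prove Theorem \ref{thm:main}.

\subsection{The Morse filtration and its associated graded}

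Given $f \in N_\bR$, define the \emph{weight} of the summand $W_a$ to be
$$w_a = \inf_{P_a} f = \begin{cases} f(\chi_a) & \text{if } f \in \sigma_a, \\ -\infty & \text{otherwise.} \end{cases}$$
The differential does not raise weights. So the summands of weight $<t$, of weight $\leq t$, and of weight $-\infty$ form subcomplexes $C_{<t}$, $C_{\leq t}$ and $C_{-\infty}$. Put $\gr C = \bigoplus_{t \in \bR} C_{\leq t}/C_{<t}$.

\begin{lemma}
\label{lem:morse}
The map $H^i_c(\{f<t\};\kappa(\cE^\bullet)) \to H^i_c(M_\bR;\kappa(\cE^\bullet))$ is naturally isomorphic to $H^i(C_{<t}) \to H^i(C)$.
\end{lemma}

\begin{proof}
A nonempty convex open subset of $M_\bR$ has compactly supported cohomology only in degree $n$. There the orientation identifies it with the coefficient module, compatibly with inclusions. The set $\{f<t\} \cap P_a^\circ$ is convex and open, and is nonempty exactly when $w_a < t$. Hence the spectral sequence $H^q_c(U;\Theta(C)^p) \Rightarrow H^{p+q}_c(U;\Theta(C))$ has the single row $q = n$, which is $C_{<t}$ for $U = \{f<t\}$ and $C$ for $U = M_\bR$.
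\end{proof}

\begin{lemma}
\label{lem:fiber}
Let $f$ lie in the relative interior of $\tau \in \Sigma$. Then $\gr C$ is quasi-isomorphic to $\cE^\bullet\vert_{x_\tau}$, and $C_{-\infty}$ is acyclic.
\end{lemma}

\begin{proof}
We claim that there is an equality of complexes
\begin{equation}
\label{eq:key}
\gr C = \Theta'(C)\vert_{x_\tau}.
\end{equation}
The weight $w_a$ is finite exactly when $\tau \subset \sigma_a$. In that case the fiber of $\Theta'(P_a)$ at $x_\tau$ is free on $z^{\chi_a}$. Otherwise the fiber is zero, because $x_\tau$ misses $U_{\sigma_a}$ and affine pushforward commutes with base change. So the two sides have the same terms. If $P_a \subset P_b$ and both weights are finite, the inclusion sends the generator $z^{\chi_a}$ to $z^{\chi_a - \chi_b} \cdot z^{\chi_b}$. An element $m \in \tau^\vee$ lies in $\tau^\perp$ exactly when $f(m) = 0$, so the value of $z^{\chi_a - \chi_b}$ at $x_\tau$ is $1$ if $w_a = w_b$ and $0$ otherwise. So the two sides have the same differential.

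The sheaves $\Theta'(P_a)$ are flat, since each $j_\sigma$ is an affine open immersion. Thus $\cE^\bullet \to \Theta'(C)$ is a quasi-isomorphism of bounded complexes of flat sheaves, and it remains one on restriction to $x_\tau$. This proves the first assertion.

The maximal cones containing $f$ span a nonempty face $\Delta_f$ of $\Delta$, and $f \in \gamma_I$ exactly when $I$ is a face of $\Delta_f$. By \eqref{eq:cech}, we have $C_{-\infty} = \cE^\bullet\vert_{x_0} \otimes C^\bullet(\Delta,\Delta_f)$. The cochain complex of a simplex relative to a nonempty face is contractible.
\end{proof}

\subsection{Local freeness}

\begin{lemma}
\label{lem:free}
Suppose $\cE^\bullet\vert_{x_\tau} \otimes_\bk K$ is concentrated in degree zero for every maximal cone $\tau$ and every residue field $K$ of $\bk$. Then condition $(3)$ holds.
\end{lemma}

\begin{proof}
Let $V$ be the set of points $y \in X$ at which the fiber of $\cE^\bullet$, over the residue field of $y$, is concentrated in degree zero. Trivialize the terms of $\cE^\bullet$ near $y \in V$. A matrix entry of the differential that is invertible at $y$ lets us split off an acyclic summand $\cO \to \cO$ near $y$. After finitely many such steps the differential vanishes at $y$, so only the term of degree zero remains. Thus $V$ is open, and on $V$ the sheaf $\cH^0(\cE^\bullet)$ is locally free and the other cohomology sheaves vanish.

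The set $V$ is $T$-stable. Over each $K$ it contains $x_\tau$, and therefore $U_\tau$, for every maximal $\tau$. So $V = X$, and truncation gives an equivariant quasi-isomorphism between $\cE^\bullet$ and $\cH^0(\cE^\bullet)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Call $f \in N_\bR$ \emph{good} if every $C_{<t}$ is concentrated in degree zero and every map $H^0(C_{<t}) \to H^0(C)$ is injective. By Lemma \ref{lem:morse}, condition (1) says that all $f$ are good. If $f$ lies in no cone of $\Sigma$, then $C_{<t} = C$ for all $t$, and $f$ is good as soon as $0$ is. So we need only consider $f$ in the relative interior of a cone $\tau$.

As $t$ varies, $C_{<t}$ runs through a finite chain
$$C_{-\infty} = C_0 \subset C_1 \subset \cdots \subset C_r = C$$
whose first term is acyclic, by Lemma \ref{lem:fiber}. If $C_{j-1}$ and $C_j$ are concentrated in degree zero, the only possible cohomology of $C_j/C_{j-1}$ outside degree zero is
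\begin{equation}
\label{eq:ker}
H^{-1}(C_j/C_{j-1}) = \ker\big(H^0(C_{j-1}) \to H^0(C_j)\big).
\end{equation}
So if $f$ is good, $\gr C$ is concentrated in degree zero. Conversely, if $\gr C$ is concentrated in degree zero, then by induction so is each $C_j$, and \eqref{eq:ker} shows that $f$ is good. By Lemma \ref{lem:fiber}, therefore, $f$ is good if and only if $\cE^\bullet\vert_{x_\tau}$ is concentrated in degree zero. This proves $(1) \Leftrightarrow (2)$.

Quasi-isomorphic bounded complexes of vector bundles have quasi-isomorphic fibers, so $(3) \Rightarrow (2)$. Over a field, $(2) \Rightarrow (3)$ is Lemma \ref{lem:free}.
\end{proof}

\section{Base rings, Klyachko filtrations and microlocal stalks}

In this section we prove the three corollaries.

\begin{proof}[Proof of Corollary \ref{cor:rings}]
If $c \in \bk$ is a nonzerodivisor and not a unit, then $\cO_X \xrightarrow{c} \cO_X$ in degrees $-1,0$ satisfies (2). Its cohomology $\cO_X/c\,\cO_X$ is nonzero and killed by $c$, so it is not locally free.

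Suppose instead that every nonzerodivisor is a unit. By prime avoidance every maximal ideal $\mathfrak{m}$ is an associated prime, so $\bk_\mathfrak{m}$ has depth zero. Over a local ring of depth zero, a finitely generated module of finite projective dimension is free, by the Auslander--Buchsbaum formula \cite[Theorem 19.1]{Ma}. If (2) holds, then $H^0(\cE^\bullet\vert_{x_\tau})$ is quasi-isomorphic to a bounded complex of projectives, and is therefore projective. So $\cE^\bullet\vert_{x_\tau} \otimes K$ is concentrated in degree zero for every $K$, and Lemma \ref{lem:free} gives (3).

For any $\bk$, the stalks of $\Theta(C)$ are projective, so $\kappa(\cE^\bullet) \otimes^{\mathbf{L}} K = \kappa(\cE^\bullet \otimes K)$. The last assertion now follows from Theorem \ref{thm:main} over $K$ and Lemma \ref{lem:free}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:klyachko}]
Take $f = \alpha$. The finite weights are integers, so $C_{<t} = C_{\leq \ell}$. Choose $m \in M$ with $\alpha(m) = \ell$. The monomial $z^m$ is a section of $\Theta'(P_a)$ over $U_\rho$ exactly when $m \in \chi_a + (\sigma_a \cap \rho)^\vee$, that is, when $w_a \leq \ell$. Hence the inclusion $C_{\leq \ell} \subset C$ is the evaluation map
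$$\Gamma(U_\rho,\Theta'(C))_m \to \Theta'(C)\vert_{x_0}.$$
Since $\Gamma(U_\rho,-)_m$ is exact, the induced map on $H^0$ is $\Gamma(U_\rho,\cE)_m \to E$. Now apply Lemma \ref{lem:morse}. The identifications are natural because the \v Cech resolution is.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:micro}]
Let $f$ be interior to an $n$-dimensional cone $\tau$, and put $Z = \{f \leq f(x)\}$. For $P = \chi + \sigma^\vee$, the complex $\Theta(P)[n]$ is Verdier dual to the constant sheaf on the closed set $P$. So $\RGa_Z \Theta(P)[n]$ is dual to the constant sheaf on $P \cap Z$, and its stalk at $x$ is the local homology of the convex set $P \cap Z$ at $x$ (see \cite[Chapter III]{KS}).

This vanishes unless $x$ is in the relative interior of $P \cap Z$. As $x$ maximizes $f$ on $Z$, that forces $f$ to be constant on $P \cap Z$, so that $x$ minimizes $f$ on $P$. Then $f \in \sigma$, so $\sigma = \tau$ and $P = x + \tau^\vee$. For this $P$ we have $P \cap Z = \{x\}$, and the stalk is $\bk$ in degree zero. As in Lemma \ref{lem:morse}, it follows that $\mu_{x,-f}(\kappa(\cE^\bullet))$ is computed by the subquotient of $C$ made of the summands labeled $x + \tau^\vee$.

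The labels of finite weight are the lattice translates of $\tau^\vee$, and two nested translates of equal weight coincide. So these subquotients add up to $\gr C$, and Lemma \ref{lem:fiber} gives
$$\bigoplus_{x \in M} H^i\big(\mu_{x,-f}(\kappa(\cE^\bullet))\big) \cong H^i(\cE^\bullet\vert_{x_\tau}).$$
Since $X$ is proper, its maximal cones are the $n$-dimensional ones. The corollary follows from Lemma \ref{lem:free} and the implication $(3) \Rightarrow (2)$.
\end{proof}

\end{document}
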